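# Combinatorial Substitutions and Bounded Lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernique and Ollinger stated that the limit set of a good combinatorial substitution is sofic. We give a short proof, in any dimension and under their original hypotheses. Each facet receives a bounded list of tiles of the hierarchy, and its decoration describes these tiles. The tileset is then defined by one condition, the same for all tiles.

## 1. Introduction

A set of tilings is sofic when finitely many decorated tiles, required to agree wherever they meet, produce exactly these tilings. A property of the whole space is then certified by checks between neighbors. We are concerned here with one such property, that of having an infinite hierarchy.

Hierarchies were first enforced in this way by Berger [2] and Robinson [8]. Mozes [6] treated rectangular substitutions, and Goodman-Strauss [5] a large class of geometric ones. Fernique and Ollinger [4] proposed a much shorter construction, for the combinatorial substitutions of Priebe Frank [7]. However, Vereshchagin [9] gave two substitutions which satisfy their hypotheses and on which their construction fails. He repaired it under stronger hypotheses, and later extended it to substitutions with finite local complexity [10]. Both of his papers concern geometric substitutions of the plane. We know of no complete proof in the generality of [4].

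Roughly, a combinatorial substitution replaces tiles by finite patches, called macro-tiles, while preserving adjacencies. Its limit set consists of the tilings on which this operation can be undone forever. It is good if its macro-tiles have room for some wires and if every tiling by macro-tiles has a preimage. We prove the main theorem of [4]:

**Theorem 1.1.** *Every good combinatorial substitution has a sofic limit set.*

As in [4], each decorated macro-tile simulates a decorated tile. The delicate point is to show that the simulated tile belongs to the tileset. In [4], this is done by recognizing a tile from the indices it transmits; in [9], it takes a cyclicity requirement on central tiles and a dichotomy lemma. We avoid the problem by laying out the wires first, and then letting them carry descriptions of this layout. The central tile plays no special role in the tileset, and the delicate point takes a few lines (Step 3 of Section 5.3). The analysis of infinite wires also disappears. The price is a large tileset, which we do not list explicitly.

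Several ingredients are borrowed. Self-simulation, and the use of a star and its complement as two channels, come from [4]. Our lists are close to the skeletons of [5]. Tiles which carry their own description recall the fixed-point tilesets of [3], recording the surroundings of a tile is the collaring of [1], and defining tiles through infinite ancestries recalls the legal tiles of [9]. No result of these papers is used.

Sections 2 and 3 recall the definitions. Section 4 builds the lists and Section 5 proves the theorem. The statement also allows two situations that [4] does not discuss: ports which do not face each other, and facets which can be glued in several ways. They are handled at the end of Section 4 and in Section 6. Both passages can be skipped for planar substitutions with facing ports, such as the $3\times3$ square substitution, which serves as our example.

## 2. Sofic tilings

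A *tile* is a polytope of $\mathbb R^d$ which is homeomorphic to a closed ball and has finitely many faces. Its faces of dimension $d-1$ are its *facets*. A *tiling* is a set of tiles with disjoint interiors which meet only along entire faces. Two tiles are *adjacent*, or *neighbors*, if they share a facet; this defines the *dual graph*. A facet is *internal* if it is shared and *external* otherwise. A tiling without external facets covers $\mathbb R^d$ and is called *complete*. Apart from macro-tiles and other finite patches, all our tilings are complete.

A *copy* is an image under a direct isometry. (If only translations are allowed, read "translation" for "direct isometry" throughout.)

A *decorated tile* is a tile with a real map on its boundary. Two adjacent decorated tiles *match* if their maps agree on their common facets. A *finite tileset* $\tau$ consists of copies of finitely many decorated tiles. A *$\tau$-tiling* is a tiling by tiles of $\tau$ in which adjacent tiles match. We write $\Lambda_\tau$ for the set of $\tau$-tilings and $\pi$ for the map which erases decorations.

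**Definition 2.1.** A set of tilings is *sofic* if it equals $\pi(\Lambda_\tau)$ for a finite tileset $\tau$.

## 3. Combinatorial substitutions

**Definition 3.1.** A *combinatorial substitution* $\sigma$ is given by finitely many *rules* $(P,Q,\gamma)$. Here $P$ is a tile with numbered facets, the *macro-tile* $Q$ is a finite tiling with connected dual graph, and $\gamma$ assigns to the facets $f$ of $P$ disjoint sets $\gamma(f)$ of external facets of $Q$, the *macro-facets*.

A *tiling by macro-tiles* is a tiling partitioned into copies of macro-tiles, each with its rule, so that every macro-facet is shared by two of them. A *preimage* of it is a tiling whose tiles correspond one-to-one to these macro-tiles, each being a copy of the tile $P$ of the rule, so that two facets coincide exactly when the corresponding macro-facets do. A tile of the preimage is the *parent* of the tiles of its macro-tile, which are its *children*.

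**Definition 3.2.** A *hierarchy* is a sequence $(T_n)_{n\ge0}$ of tilings by macro-tiles in which each $T_{n+1}$ is given as a preimage of $T_n$. The tiles and facets of $T_n$ have *level* $n$. The *limit set* $\Lambda_\sigma$ is the set of first terms $T_0$ of hierarchies.

**Definition 3.3.** A substitution is *connecting* if the dual graph of each macro-tile has a subgraph $N$ such that:

1. $N$ is a star with one branch for each facet $f$ of $P$, and the last tile of this branch has a distinguished facet in $\gamma(f)$, the *port*;
2. no macro-facet is reduced to its port, and the dual graph stays connected when the center and the edges of $N$ are deleted;
3. the center of $N$, or *central tile*, is interior to the macro-tile;
4. two macro-tiles which match along a port match along its macro-facet.

It is *consistent* if every tiling by macro-tiles has a preimage, and *good* if it is connecting and consistent.

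We shall not need the fourth condition. The *facets of a branch* are those shared by consecutive tiles of this branch. The other facets shared by two non-central tiles form the *ring*. By the second condition, the ring connects all the non-central tiles. For example, when a square is replaced by a $3\times3$ block, $N$ is the central cross and the ring consists of the eight remaining internal edges.

From now on, $\sigma$ is a good substitution.

## 4. Lists

**Definition 4.1.** A *wiring* of a hierarchy gives each facet $f$, of any level, a list $L(f)$ of tiles of the hierarchy. For a tile $x$, let $L(x)$ be the set of all entries in the lists of its facets. We require:

- **(L1)** the list of each facet contains the two tiles which share it;

and, for every tile $y$ of positive level:

- **(L2)** if $f$ is a facet of $y$, each entry of $L(f)$ is listed by some facet of $\gamma(f)$;
- **(L3)** for all $z,z'\in L(y)$, some child $x$ of $y$ has $z,z'\in L(x)$;
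- **(L4)** for all $z\in L(y)$, the children $x$ of $y$ with $z\in L(x)$ are connected through facets which are internal to the macro-tile and list $z$.

**Proposition 4.2.** *There is a number $K$ such that every hierarchy has a wiring whose lists have at most $K$ entries.*

*Proof.* The order within a list is irrelevant here. Each requirement, the bound included, is a conjunction of conditions on finitely many statements "$z\in L(f)$". By compactness, it suffices to wire the levels up to $n$, for every $n$. At level $n$, let each facet list its two tiles. We then go down one level at a time.

**Routing.** For each tile $y$ of the current level, we shall choose a set $Z(y)\subseteq L(y)$ of entries which take the star. The other entries take the ring. Precisely, the lists one level below are filled as follows.

- Each $z\in L(y)\setminus Z(y)$ is written on all the facets of the ring of $y$.
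- For each facet $f$ of $y$, each $z\in Z(y)\cap L(f)$ is written on the facets of the branch of $f$.
- If $y$ and $y'$ share $f$, each $z\in L(f)$ is written on exactly one facet of $\gamma(f)$. This must be the port of $y$ if $z\in Z(y)$, and the port of $y'$ if $z\in Z(y')$.
- Each facet receives its own two tiles as new entries.

Then (L1) and (L2) hold. An element of $L(y)\setminus Z(y)$ occupies exactly the non-central children of $y$. An element of $Z(y)$ occupies exactly the central child and one or more whole branches. Each of these sets is connected as in (L4), and any two of them meet, which gives (L3).

It remains to choose the sets $Z(y)$ so that the third rule can be obeyed and the lists stay bounded. Let $C\ge3$ exceed the number of facets of every tile.

**Facing ports.** Suppose first that two macro-tiles which share a macro-facet always have the same port on it. Let $Z(y)$ consist of the entries of higher level than $y$, and write the two other entries of $L(f)$ on a facet which is not the port. Rings then inherit only $y$ and its neighbors, while a branch and its port inherit only the higher-level entries of one list. By induction, each facet lists its two tiles and at most $C$ tiles of higher level. Thus $K=C+2$ works; in the $3\times3$ example, $K=7$.

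**Arbitrary ports.** In general, we obey the third rule by making $Z(y)$ and $Z(y')$ disjoint whenever $y$ and $y'$ are adjacent. Put $B=C^3$ and $K=4CB$. We maintain the bounds
$$|L(y)|\le K,\qquad |L(f)|\le K-B,$$
which hold at level $n$. Pad each $L(y)$ to size $K$ with blanks, which are never written in a list. Now go twice through the tiles of the current level, always picking elements that no neighbor has picked.

In the first pass, for each facet $f$ of $y$, put in $Z(y)$ some $C$ elements of $L(y)\setminus L(f)$. This is possible because this set has at least $B$ elements and the neighbors have picked at most $(C-1)C^2=B-C^2$. In the second pass, enlarge $Z(y)$ to size $2B$. This is possible because the neighbors have picked at most $2B(C-1)\le K-2B$ elements. When applying the third rule, share the entries of $L(f)$ outside $Z(y)\cup Z(y')$ as evenly as possible between two facets of $\gamma(f)$.

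One level below, a ring facet has at most $K-2B+2$ entries and any other facet at most $K/2+4B+2$. Both numbers are at most $K-B$. A child of $y$ gains at most $C$ new entries and inherits the others from $L(y)$, so it suffices that it miss $C$ elements of the padded set $L(y)$. The central child misses $L(y)\setminus Z(y)$. For any other child, there is a facet $f$ of $y$ such that the child lies on no branch except possibly that of $f$. It then misses $Z(y)\setminus L(f)$. ∎

## 5. Proof of Theorem 1.1

### 5.1. Settings

Consider all the hierarchies, with all their wirings by lists of at most $K$ entries. We call their tiles, of all levels, *models*. The facets of a model are numbered as in its rule, or arbitrarily at level $0$. A numbered tile has no symmetry, since an isometry which preserves each facet fixes the barycenter and the outer normals. The *position* of a pair of adjacent numbered tiles is its class up to direct isometry. There are finitely many positions.

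We draw labeled *arcs* between models. One goes from each model to its parent, with the label "parent". One goes from each model to each of its neighbors, labeled by the position of the pair.

**Definition 5.1.** The *type* $[x]$ of a model $x$ with parent $y$ is the record of:

- **(a)** the patch formed by $y$ and the tiles which touch it, and the patch formed by their macro-tiles, each up to direct isometry, with all numberings, rules and macro-facets, and with $x$ marked;
- **(b)** the lists of the facets of $y$ and of its children;
- **(c)** the arcs between the models mentioned in (a) and (b).

Models are mentioned by arbitrary names, and the record is taken up to renaming.

The patches are connected and of bounded size, and the lists are bounded. Hence there are finitely many types. Note that $[x]$ determines the types of the other children of $y$, which differ only by the mark.

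A map $\phi$ from a set of models to types is a *morphism* if, for each arc $z\to z'$ within this set, an arc with the same label goes from some model of type $\phi(z)$ to some model of type $\phi(z')$. For instance, $z\mapsto[z]$ is a morphism.

### 5.2. Decorations

Let $x$ be a model and $\phi$ a map from $L(x)$ to types. We denote by $x^\phi$ the tile $x$ in which each facet $f$, shared with a neighbor $x'$, carries:

- the *word* obtained by applying $\phi$ to the list $L(f)$;
- the *picture* formed by the numbered tiles $x$ and $x'$, in place on either side of $f$, tagged with $\phi(x)$ and $\phi(x')$.

**Definition 5.2.** The tileset $\tau$ consists of the copies of the tiles $x^\phi$ such that $\phi$ is a morphism and $\phi(x)=[x]$.

Up to direct isometry, there are finitely many facets with a word and a picture, so $\tau$ is finite. To encode the $j$-th of them ($j\ge1$) by a real map, choose a point inside the facet which is moved by every non-trivial direct symmetry of the bare facet. Take the value $j$ on its orbit under those symmetries which preserve the picture, and $0$ elsewhere. Two tiles then match along a facet exactly when they give it the same word and the same picture.

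### 5.3. First inclusion

Let $\mathcal T$ be a $\tau$-tiling. We show that $\pi(\mathcal T)$ has a preimage in $\pi(\Lambda_\tau)$.

Each tile of $\mathcal T$ is a copy of some $x^\phi$, which gives it a numbering and a type $[x]$. Here $x$ can be replaced by any model of the same type, with $\phi$ renamed accordingly, because the type records the neighbors of $x$, its lists and the arcs within $L(x)$.

**1. Tiles form macro-tiles.** Let $u,u'$ be adjacent tiles of $\mathcal T$, with $u$ a copy of $x^\phi$. The picture on a common facet shows that $(u,u')$ has the position of $(x,x')$ for a neighbor $x'$ of $x$, and that $u'$ has type $\phi(x')$. Since $x,x'\in L(x)$ and $\phi$ is a morphism, we get:

> $(*)$ Any two adjacent tiles of $\mathcal T$ form, with their numberings and types, a copy of two adjacent models.

The type of $u$ predicts a macro-tile $M(u)$ around $u$, with a numbering and a type for each of its tiles. By $(*)$, the neighbor $u'$ of $u$ across an internal facet of $M(u)$ is the predicted one, and $M(u')=M(u)$. As macro-tiles are connected, the $M(u)$ partition $\mathcal T$.

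A *model of* such a macro-tile $M$ is a model $y$ with a direct isometry from its macro-tile onto $M$ which preserves numberings and types. If a model has the type of a tile of $M$, its parent is a model of $M$.

Let $M'$ be the macro-tile across some facet of a macro-facet of $M$. By $(*)$, $M$ and $M'$ have adjacent models $y,y'$ with the same isometry. We call $(y,y')$ a *joint model*. In particular, $M'$ shares the whole macro-facet, so $\pi(\mathcal T)$ is a tiling by macro-tiles.

**2. Each macro-tile simulates a tile.** Let $y$ be a model of $M$. For each child $x$ of $y$, the corresponding tile of $M$ is a copy of $x^{\phi_x}$, where $\phi_x$ is a morphism and $\phi_x(x)=[x]$. If two children share a facet, their morphisms agree on its list, since the words match. By (L3) and (L4), we can thus define $\psi$ on $L(y)$ by
$$\psi(z)=\phi_x(z)\quad\text{for any child $x$ of $y$ with } z\in L(x).$$
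By (L3), both ends of an arc within $L(y)$ lie in a common $L(x)$, so $\psi$ is a morphism. We say that $M$ *simulates* $y^\psi$.

This decorated tile is computed from the words on $M$ and from the data (a) and (b), which are recorded in the type of any tile of $M$. Up to direct isometry, it therefore does not depend on the chosen model of $M$. Neither does $\psi(y)$.

**3. The simulated tile is in $\tau$.** By (L1) and (L3), some child $x$ of $y$ has both $x$ and $y$ in $L(x)$. Apply the morphism $\phi_x$ to the parent arc $x\to y$: some model of type $[x]$ has a parent of type $\psi(y)$. This parent is also a model of $M$, so we may use it in place of $y$. Then $\psi(y)=[y]$, and $y^\psi\in\tau$.

**4. Simulated tiles match.** Let $M,M'$ share a macro-facet $\gamma(f)$, where $f$ is a facet common to the two tiles of a joint model $(y,y')$. Let $y^\psi$ and $y'^{\psi'}$ be the simulated tiles. By (L2), each $z\in L(f)$ is listed by a facet of $\gamma(f)$. As $M$ and $M'$ put the same word on this facet, $\psi(z)=\psi'(z)$. Since $y,y'\in L(f)$, the simulated tiles give $f$ the same word and the same picture.

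By consistency, $\pi(\mathcal T)$ has a preimage. Call a preimage *untwisted* if any two of its adjacent tiles have the position of a joint model of their macro-tiles. By (a), this position does not depend on the joint model. In the plane, or with translations only, two tiles can be glued along given facets in at most one way, so every preimage is untwisted. In general, an untwisted preimage exists by Proposition 6.1 below.

Decorate each tile of an untwisted preimage like the tile that its macro-tile simulates. By Steps 3 and 4, this gives a $\tau$-tiling. Repeating the argument yields a hierarchy which starts with $\pi(\mathcal T)$. Hence $\pi(\Lambda_\tau)\subseteq\Lambda_\sigma$.

### 5.4. Second inclusion

Let $T\in\Lambda_\sigma$. By Proposition 4.2, its tiles are the models of level $0$ in a wired hierarchy. Decorate all of them using the morphism $z\mapsto[z]$. The resulting tiles belong to $\tau$ and match. Hence $\Lambda_\sigma\subseteq\pi(\Lambda_\tau)$, and Theorem 1.1 follows. ∎

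## 6. On rotations in higher dimension

For $d\ge3$, a symmetric facet may be glued in several ways, and the definition of a preimage does not say which one is used. We settle this last point in the manner of Poincaré's polyhedron theorem. We use the Killing–Hopf theorem [11, §2.4]: *a connected, complete, flat Riemannian manifold of dimension $d$ is isometric to $\mathbb R^d/\Gamma$, where $\Gamma$ is a discrete group of isometries acting freely.*

**Proposition 6.1.** *The tiling by macro-tiles of Step 1 has an untwisted preimage.*

*Proof.* For each macro-tile of $\mathcal T$, take a separate copy of the tile $P$ of its rule. Glue these copies along their facets as in the joint models, and call $X$ the resulting space. By consistency, its adjacency graph $G$ is the dual graph of a complete tiling. In particular, $X$ is connected. We show that it is isometric to $\mathbb R^d$.

Let $y$ be a model of a macro-tile $M$, let $q\in y$, and let $S$ be the patch of the tiles of the same level which contain $q$. By (a), the types in $M$ determine both $S$ and the places that the macro-tiles of $S$ should occupy around $M$. Call this the *view* of $M$ at $q$.

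Let $f$ be a facet of $y$ containing $q$, and $M'$ the macro-tile of $\mathcal T$ across $\gamma(f)$. Then $M'$ is the macro-tile which the view predicts, and it has the same view at $q$, because both views can be read in a joint model. Now $S$ is connected through facets containing $q$, since a small ball around $q$ stays connected when the faces of dimension at most $d-2$ are removed. By induction along such facets, all the macro-tiles of the view occur in $\mathcal T$, and the corresponding tiles of $X$ are glued around $q$ exactly as in $S$.

Thus $q$ has a neighborhood in $X$ isometric to a Euclidean ball. Its radius can be taken uniform, as tiles are compact and types are finitely many. So $X$ is a complete flat manifold, and $X=\mathbb R^d/\Gamma$. Its tiles lift to a tiling of $\mathbb R^d$, whose dual graph $\widetilde G$ covers $G$.

In the dual graph of a complete tiling with finitely many shapes, a ball of radius $r\ge1$ has between $cr^d$ and $c'r^d$ vertices, for some $c,c'>0$. This follows by comparing volumes: tiles have bounded diameter, and a generic segment of length $\ell$ meets $O(\ell+1)$ tiles, passing from one to the next through facets. The estimate applies to both $G$ and $\widetilde G$.

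Suppose that $\Gamma$ has at least $m$ elements. Each vertex within distance $r$ of a base vertex of $G$ then has $m$ lifts within distance $r+O(1)$ of a fixed lift of this base vertex. Letting $r$ grow gives $mc\le c'$. Hence $\Gamma$ is finite. It fixes the barycenter of an orbit and acts freely, so it is trivial.

The tiles of $X$ therefore tile $\mathbb R^d$. The gluings respect orientation, so the isometry from $X$ to $\mathbb R^d$ can be chosen direct on every tile. This tiling is an untwisted preimage. ∎

## References

[1] J. E. Anderson and I. F. Putnam, *Topological invariants for substitution tilings and their associated C\*-algebras*, Ergodic Theory Dynam. Systems **18** (1998), 509–537.

[2] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. **66** (1966).

[3] B. Durand, A. Romashchenko and A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. **78** (2012), 731–764.

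[4] Th. Fernique and N. Ollinger, *Combinatorial substitutions and sofic tilings*, Journées Automates Cellulaires 2010, arXiv:1009.5167.

[5] C. Goodman-Strauss, *Matching rules and substitution tilings*, Ann. of Math. (2) **147** (1998), 181–223.

[6] S. Mozes, *Tilings, substitution systems and dynamical systems generated by them*, J. Analyse Math. **53** (1989), 139–186.

[7] N. Priebe Frank, *Detecting combinatorial hierarchy in tilings using derived Voronoi tessellations*, Discrete Comput. Geom. **29** (2003).

[8] R. M. Robinson, *Undecidability and nonperiodicity for tilings of the plane*, Invent. Math. **12** (1971), 177–209.

[9] N. Vereshchagin, *Goodman-Strauss theorem revisited*, arXiv:2510.02842 (2025).

[10] N. Vereshchagin, *Matching rules for substitution and hierarchical tilings for any substitution with finite local complexity*, arXiv:2606.25005 (2026).

[11] J. A. Wolf, *Spaces of Constant Curvature*, 6th ed., AMS Chelsea, 2011.
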